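\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\va{\varepsilon}
\def\ph{\varphi}
\def\al{\alpha}
\def\be{\beta}
\def\ot{\otimes}
\def\cd{\cdot}
\def\id{{\rm id}}
\def\Tr{{\rm Tr}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\ev{{\rm ev}}
\def\coev{{\rm coev}}

\begin{document}
\title[Involutory dual quasi-Hopf algebras]
{Cosemisimplicity of involutory dual quasi-Hopf algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bulacu, Caenepeel and Torrecillas: in
characteristic zero, the existence of a non-zero integral forces an involutory
dual quasi-Hopf algebra to be cosemisimple. We average one linear map of rank
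one and compute the traces of the powers of the result. No structure theory of
integrals or of co-Frobenius coalgebras is used.
\end{abstract}
\maketitle

\section*{Introduction}
Sullivan \cite{su} showed that a commutative Hopf algebra in characteristic zero
is cosemisimple as soon as it has a non-zero integral. D\u asc\u alescu,
N\u ast\u asescu and Torrecillas \cite{dnt} replaced commutativity by the
condition $S^2=\id$. Bulacu, Caenepeel and Torrecillas then defined involutory
dual quasi-Hopf algebras and extended the result to them, in arbitrary dimension
\cite[Theorem 5.4]{bct}. Our aim is to prove this last theorem directly.

Let $A$ be an involutory dual quasi-Hopf algebra with a non-zero left integral
$T$. The problem is to show that $T(1)\neq 0$. The proof in \cite{bct}, which
follows \cite{dnt}, considers the injective envelope $J$ of the trivial comodule.
It uses that $A$ is co-Frobenius \cite{bc}, and a theorem of Lin \cite{lin}, to
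see that $J$ is finite dimensional. It then expresses a projection onto $J$ in
terms of $T$, by means of the structure theorem
$\int_l\ot A\cong A^{*{\rm rat}}$ of \cite{bc}. Two further identities from
\cite{bc} show that the trace of this projection is a multiple of $T(1)$. The
last steps could be replaced by the argument of Lorenz \cite{lz} and of Etingof
and Ostrik \cite[Theorem 2.16]{eo} on dimensions of projective objects. That
route, however, still needs the theorem that a non-zero integral yields a
non-zero finite dimensional projective comodule.

We proceed in the opposite direction. Rather than finding a projection and
proving that it comes from $T$, we start with a map that comes from $T$, and only
ask that it be non-nilpotent. For an ordinary Hopf algebra the argument runs as
follows. Choose $a$ with $T(a)=1$ and a finite dimensional right coideal $V$
containing $1$ and $a$. The map
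\[
F:\ V\to V,\qquad F(v)=T(a_2S(v))a_1,
\]
is colinear, and $F(1)=1$. If $b=F^n(a)$, then $F^{n+1}(v)=T(b_2S(v))b_1$, so
$S^2=\id$ gives
\[
\Tr(F^{n+1})=T(b_2S(b_1))=\va(b)T(1).
\]
If $T(1)$ were zero, $F$ would be nilpotent, although it fixes $1$.

The general case requires only the duality for finite dimensional comodules in
addition, and the reassociator enters only through this duality. We need no Hopf
modules, rational parts, injective or projective comodules, or uniqueness of
integrals, and we use no result of \cite{bct} or \cite{bc}.

The individual tools are known. Averaging with an integral is Maschke's method.
The functional in Lemma \ref{trace} is the one that defines the categorical
trace, and its analogue for modules occurs in the proof of
\cite[Theorem 4.1]{bct}. Formula (\ref{powers}) takes the place of the dimension
formulas in \cite[Lemma 1]{dnt} and \cite[Lemma 5.3]{bct}. Traces of powers were
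used with an involutory antipode by Linchenko \cite{li}, to study the stability
of the Jacobson radical; see also \cite{go}. Our contribution is the choice of
$F$, together with the observation that the equality $F(1)=1$ replaces the
structure theory.

In Section \ref{prel} we recall the definitions and the duality for comodules.
Section \ref{sectr} contains the one consequence of the involutory condition that
we need, and the theorem is proved in Section \ref{secmain}.

\section{Preliminaries}\label{prel}
Vector spaces and tensor products are over a field $k$, and $\Tr$ is the ordinary
trace of a linear map. We write $\Delta(a)=a_1\ot a_2$ for a comultiplication and
$\rho(v)=v_0\ot v_1$ for a right coaction, omitting summation signs. Linear
functionals on a coalgebra are multiplied by convolution.

A dual quasi-Hopf algebra \cite{maj} is a coassociative coalgebra
$(A,\Delta,\va)$ with the following data: coalgebra maps $A\ot A\to A$ and
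$k\to A$, giving a product and an element $1$; a convolution invertible
$\ph\in (A\ot A\ot A)^*$; a coalgebra anti-morphism $S:\ A\to A$; and functionals
$\al,\be\in A^*$. The axioms are, for $a,b,c,d\in A$,
\begin{align}
&a_1(b_1c_1)\ph(a_2,b_2,c_2)=\ph(a_1,b_1,c_1)(a_2b_2)c_2,\label{a1}\\
&\ph(a_1,b_1,c_1d_1)\ph(a_2b_2,c_2,d_2)
=\ph(b_1,c_1,d_1)\ph(a_1,b_2c_2,d_2)\ph(a_2,b_3,c_3),\label{a2}\\
&1a=a1=a,\qquad \ph(a,1,b)=\va(a)\va(b),\label{a3}\\
&S(a_1)\al(a_2)a_3=\al(a)1,\qquad a_1\be(a_2)S(a_3)=\be(a)1,\label{a4}\\
&\ph(a_1\be(a_2),S(a_3),\al(a_4)a_5)
=\ph^{-1}(S(a_1),\al(a_2)a_3,\be(a_4)S(a_5))=\va(a).\label{a5}
\end{align}
Taking $a=1$ in (\ref{a5}) gives $\al(1)\be(1)\neq 0$, and then (\ref{a4}) gives
$S(1)=1$.

Put $u=(\be\circ S)\al$ and $\bar u=\be(\al\circ S)$ in $A^*$. As in \cite{bct},
$A$ is called \emph{involutory} if
\begin{equation}\label{inv}
S^2(a)=u(a_1)\,a_2\,\bar u(a_3)\qquad\mbox{for all }a\in A.
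\end{equation}
Multiplying $\al$ and $\be$ by mutually inverse scalars affects none of these
conditions, so we assume that $\be(1)=1$.

All comodules are right $A$-comodules, and $A$ is a comodule via $\Delta$. Each
finite subset of a comodule lies in a finite dimensional subcomodule. The
coalgebra $A$ is \emph{cosemisimple} if it is a sum of simple subcomodules. A
comodule $V$ is a left $A^*$-module by $\lambda\cd v=\lambda(v_1)v_0$, and
colinear maps are $A^*$-linear. We write $\lambda_V$ for the operator
$v\mapsto\lambda\cd v$. An element $v$ is \emph{coinvariant} if
$\rho(v)=v\ot 1$, and then $\lambda\cd v=\lambda(1)v$.

A \emph{left integral} is a functional $T\in A^*$ with $\lambda T=\lambda(1)T$
for all $\lambda\in A^*$. Equivalently,
\begin{equation}\label{int}
T\cd a=T(a_2)a_1=T(a)1\qquad\mbox{for all }a\in A.
\end{equation}
For every element $v$ of a comodule, $T\cd v$ is coinvariant, because
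\begin{equation}\label{av}
\rho(T\cd v)=v_0\ot T(v_2)v_1=T\cd v\ot 1.
\end{equation}

Finally, we recall the usual duality for comodules. By (\ref{a1})--(\ref{a3}),
the finite dimensional comodules form a monoidal category. The unit object is the
trivial comodule $k$, the coaction on $V\ot W$ is
$v\ot w\mapsto v_0\ot w_0\ot v_1w_1$, and the associativity constraint is
$(v\ot w)\ot x\mapsto\ph(v_1,w_1,x_1)\,v_0\ot(w_0\ot x_0)$. The dual space $V^*$
is a comodule by the rule
\begin{equation}\label{dual}
\xi_0(v)\xi_1=\xi(v_0)S(v_1)\qquad(\xi\in V^*,\ v\in V).
\end{equation}
We regard $\Hom_k(V,W)$ as the comodule $W\ot V^*$, where $w\ot\xi$ is the map
$v\mapsto\xi(v)w$. If $g:\ W\to W'$ is colinear, then so is composition with $g$,
since $z\mapsto gz$ is the map $g\ot\id_{V^*}$. Define $\ev_V:\ V^*\ot V\to k$
and $\coev_V:\ k\to V\ot V^*$ by
\[
\ev_V(\xi\ot v)=\xi(\al\cd v),\qquad \coev_V(1)=\be_V.
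\]
The two equalities in (\ref{a4}) say that these maps are colinear, and the two in
(\ref{a5}) are the identities that make $V^*$ a left dual of $V$.

For a left dual in any monoidal category, $g\mapsto(g\ot\id_{V^*})\circ\coev_V$
is a bijection from the morphisms $V\to W$ to the morphisms from the unit object
to $W\ot V^*$; see \cite[Proposition 2.10.8]{egno}. In our category this gives
\begin{equation}\label{adj}
z\in\Hom_k(V,W)\mbox{ is coinvariant}\iff
z=g\be_V\mbox{ for a colinear }g:\ V\to W.
\end{equation}

\section{A colinear trace in the involutory case}\label{sectr}
Over a Hopf algebra with $S^2=\id$, the trace $\End_k(V)\to k$ is colinear. In
this Section we show that the same holds over an involutory dual quasi-Hopf
algebra, after a correction by $\be$.

\begin{lemma}\label{trace}
Let $A$ be involutory and let $V$ be a finite dimensional comodule. Then $\be_V$
is invertible, and the map
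\[
\tau:\ \End_k(V)\to k,\qquad \tau(z)=\Tr(z\be_V^{-1}),
\]
is colinear.
\end{lemma}

\begin{proof}
Applying $\va$ to (\ref{inv}) gives $u\bar u=\va$, so $u_V\bar u_V=\id$. Since
$V$ is finite dimensional, also $\id=\bar u_Vu_V=\be_V(\al\circ S)_Vu_V$. Hence
$\be_V$ is invertible, with inverse $(\al\circ S)_Vu_V$.

Identify $V^{**}$ with $V$ as a vector space. By (\ref{dual}) and (\ref{inv}),
its coaction is
\[
v\mapsto v_0\ot S^2(v_1)=u(v_1)v_0\ot v_2\bar u(v_3)
=(u_V\ot\id)\rho(u_V^{-1}(v)).
\]
Thus $u_V:\ V\to V^{**}$ is colinear, and so is
$\ev_{V^*}\circ(u_V\ot\id):\ V\ot V^*\to k$. By (\ref{dual}), this composite
sends $v\ot\xi$ to
\[
(\al\cd\xi)(u\cd v)=\xi\big((\al\circ S)_Vu_V(v)\big)=\xi(\be_V^{-1}(v))
=\tau(v\ot\xi).\qedhere
\]
\end{proof}

\section{Non-zero integrals and cosemisimplicity}\label{secmain}
We now prove \cite[Theorem 5.4]{bct}. No restriction is placed on the dimension
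of $A$, and $k$ need not be algebraically closed.

\begin{theorem}\label{main}
Suppose that $k$ has characteristic zero. If an involutory dual quasi-Hopf
algebra $A$ over $k$ has a non-zero left integral $T$, then $T(1)\neq 0$ and $A$
is cosemisimple.
\end{theorem}

\begin{proof}
Choose $a\in A$ with $T(a)=1$, and a finite dimensional subcomodule
$V\subseteq A$ containing $1$ and $a$. Define $z\in\End_k(V)$ by $z(v)=\va(v)a$.
By (\ref{av}) and (\ref{adj}), there is a colinear map $F:\ V\to V$ such that
\[
T\cd z=F\be_V.
\]

Since $S(1)=1$, the map $V^*\to k$, $\xi\mapsto\xi(1)$, is colinear by
(\ref{dual}). Tensoring with $\id_V$, we see that evaluation at $1$ is a colinear
map $\End_k(V)\to V$. It therefore commutes with the action of $T$, and
(\ref{int}) gives
\begin{equation}\label{fix}
F(1)=F\be_V(1)=(T\cd z)(1)=T\cd(z(1))=T\cd a=1.
\end{equation}

For each $n\geq 0$, the map $\End_k(V)\to k$, $y\mapsto\tau(F^ny)$, is colinear
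by Lemma \ref{trace}. It too commutes with the action of $T$, which on $k$ is
multiplication by $T(1)$. Hence
\begin{equation}\label{powers}
\Tr(F^{n+1})=\tau(F^{n+1}\be_V)=\tau\big(F^n(T\cd z)\big)=T(1)\,\tau(F^nz).
\end{equation}
If $T(1)=0$, then all positive powers of $F$ have trace zero. In characteristic
zero, Newton's identities then show that the characteristic polynomial of $F$ is
$t^{\dim V}$. But $F$ has the eigenvalue $1$, by (\ref{fix}). Therefore
$T(1)\neq 0$.

We finish with Maschke's argument. Let $\pi:\ M\to N$ be a colinear surjection of
finite dimensional comodules, and choose a linear map $y:\ N\to M$ with
$\pi y=\be_N$. By (\ref{av}) and (\ref{adj}), $T\cd y=s\be_N$ for a colinear map
$s:\ N\to M$. As $\be_N$ is coinvariant,
\[
\pi s\be_N=\pi(T\cd y)=T\cd(\pi y)=T\cd\be_N=T(1)\be_N.
\]
Cancelling the invertible map $\be_N$, we find that $T(1)^{-1}s$ is a colinear
section of $\pi$. So every finite dimensional comodule is semisimple. Since $A$
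is the sum of its finite dimensional subcomodules, it is cosemisimple.
\end{proof}

\begin{remark}
The characteristic was used only to divide by $1,\dots,\dim V$ in Newton's
identities. Also, a subcomodule containing $a$ automatically contains
$1=T\cd a$. The theorem therefore holds in characteristic $p>0$ whenever $T$ is
non-zero on some subcomodule of $A$ of dimension less than $p$. This bound is
sharp. The Hopf algebra $k[x]/(x^p)$, with $x$ primitive, is involutory of
dimension $p$, and the coefficient of $x^{p-1}$ is a non-zero integral on it. It
is not cosemisimple, since $k1$ has no complementary subcomodule in $k1+kx$.
\end{remark}

\end{document}
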